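\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27truemm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Uj}{\mathbf{U}^{\jmath}}
\newcommand{\Oj}{\mathcal{O}^{\jmath}_{\mathrm{int}}}
\newcommand{\Pj}{P^{\jmath}}
\newcommand{\Gj}{G^{\jmath}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
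\newcommand{\lm}{\lambda}
\newcommand{\psij}{\psi^{\jmath}}
\newcommand{\sigmaj}{\sigma^{\jmath}}
\newcommand{\tauj}{\tau^{\jmath}}
\newcommand{\hf}{\frac12}

\title[Global $\jmath$-crystal bases via tensor products]{Global $\jmath$-crystal bases of type AIII via tensor products of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37; Secondary 17B10}
\keywords{quantum symmetric pair, global crystal basis, dominance order}

\begin{document}

\begin{abstract}
We give a short proof of Watanabe's theorem that global $\jmath$-crystal bases for the two-parameter coideal subalgebra $\Uj$ of type AIII are compatible with the dominance filtration, and we remove its auxiliary hypothesis. The same argument gives the existence and uniqueness of these bases for the irreducible modules.
\end{abstract}

\maketitle

\section{Introduction}
Let $(\U,\Uj)$ be the quantum symmetric pair of type AIII with $\U=U_q(\mathfrak{sl}_{2r+1})$ \cite{Le99}, taken with two independent parameters $p,q$. Bao and Wang \cite{BW18a} constructed $\jmath$-canonical bases of based $\U$-modules, and unequal parameters were treated in \cite{BWW18}. In \cite{W17}, Watanabe showed that the category $\Oj$ of integrable $\Uj$-modules is semisimple, labelled its irreducible objects $L(\lm)$ by bipartitions, and attached to each a $\jmath$-crystal basis $(\cL(\lm),\cB(\lm))$ at $p=q=0$.

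The sequel \cite{W21} has two principal results. The first lifts $\cB(\lm)$ to a global basis. It is proved through the Kazhdan--Lusztig cells of type $B$ \cite{BI03} and a duality theory for parabolic Kazhdan--Lusztig bases. The second, the main theorem of that paper, says that global $\jmath$-crystal bases respect the dominance filtration. It assumes a triangularity condition called property $(\ast)$. Its proof is an induction on $r$ with several nested inductions, and it uses modified Kashiwara operators, the additional operators $\widetilde e_{i'}$, and a computation of greatest common divisors of $q$-binomial coefficients. We know of no other proof.

Here we obtain both results from one argument that needs none of these tools. The idea is to discard the generator $e_1$. The other generators $e_i,f_i$ act on a global basis by bar-invariant matrices with no pole at $p=0$, so these matrices do not involve $p$. At $p=0$, the module $L(\lm)$ becomes a tensor product of two irreducible modules of type $A$, and this product is generated integrally by the single vector
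$$
(\text{highest weight vector})\otimes(\text{lowest weight vector}).
$$
It is therefore enough to locate one basis element in each constituent. Two weight comparisons do this (Lemma \ref{vanishing} and Section \ref{lex}).

To state the results, fix a highest weight vector $v_\lm\in L(\lm)$, and normalize the $\jmath$-crystal basis so that $b_\lm:=v_\lm+q\cL(\lm)$ lies in $\cB(\lm)$. Let $(\cdot,\cdot)_1$ and $(\cdot,\cdot)_2$ be the symmetric bilinear forms on $L(\lm)$ which are contravariant for the anti-automorphisms $\sigmaj$ and $\tauj$, respectively, and take the value $1$ on $(v_\lm,v_\lm)$. Let $\psij_\lm$ be the $\psij$-involution fixing $v_\lm$. Their existence is included in the proof. The remaining notation is explained in Sections \ref{notations} and \ref{RT}.

\begin{Thm}\label{A}
For every $\lm\in\Pj$, the following hold.
\begin{enumerate}
\item $\cL(\lm)=\{m\in L(\lm)\mid (m,m)_2\in\A_0\}$.
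\item $\cB(\lm)$ is orthonormal for the form induced by $(\cdot,\cdot)_2$ on $\cL(\lm)/q\cL(\lm)$.
\item $L(\lm)$ has a global $\jmath$-crystal basis $G_\lm=\{G_\lm(b)\mid b\in\cB(\lm)\}$ with $G_\lm(b_\lm)=v_\lm$. In particular, if $L(\lm)_\A$ is its $\A$-span, then $(\cL(\lm),L(\lm)_\A,\psij_\lm(\cL(\lm)))$ is balanced.
\item $(\cdot,\cdot)_1$ is nondegenerate, and the basis dual to $G_\lm$ is fixed by $\psij_\lm$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{B}
Let $M\in\Oj$ be finite-dimensional with a global $\jmath$-crystal basis $\{\Gj(b)\mid b\in\cB\}$, and let $\lm\in\Pj(M)$ have multiplicity $m_\lm$.
\begin{enumerate}
\item $\{\Gj(b)\mid I(b)\succeq\lm\}$ and $\{\Gj(b)\mid I(b)\succ\lm\}$ are global $\jmath$-crystal bases of $W_{\succeq\lm}(M)$ and $W_{\succ\lm}(M)$. Their balanced triples are the intersections of that of $M$ with these submodules.
\item $\{\Gj(b)+W_{\succ\lm}(M)\mid I(b)=\lm\}$ is a global $\jmath$-crystal basis of $W_\lm(M)$, whose balanced triple is the quotient of the two triples in $(1)$.
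\item There is a $\Uj$-isomorphism $L(\lm)^{\oplus m_\lm}\to W_\lm(M)$ which carries the $m_\lm$ copies of $G_\lm$ onto the basis in $(2)$, and hence identifies the balanced triples.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{C}
Every global $\jmath$-crystal basis of $L(\lm)$ is a scalar multiple of $G_\lm$.
\end{Cor}

In the numbering of the arXiv version of \cite{W21}, Theorem \ref{A} is Theorem 8.2.4, and Theorem \ref{B} is Theorem 9.3.6 with property $(\ast)$ deleted. The basis $G_\lm$ agrees with the one used there (Remark \ref{cells}).

No result of \cite{W21} enters our proofs. Besides the usual theory of canonical bases, we quote the existence of the $\jmath$-canonical basis of tensor space and the description of $\jmath$-crystals in \cite{W17}, on which the statements themselves rest. That description was obtained with the help of cells, but we use only its content at $p=q=0$.

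Several ideas are borrowed. The removal of a maximal isotypic component follows the corresponding theorem for quantum groups (\cite{K93}, \cite[Chapter 27]{L93}). The cyclic vector above and Lemma \ref{cyclic} adapt Lusztig's treatment of tensor products \cite[Chapters 23--25]{L93}, of which a parabolic version appears in \cite{BW18b}. The argument for Theorem \ref{A} (1), (2) is Kashiwara's \cite{K91}. Related structures on Hecke and Schur algebras of type $B$ are studied in \cite{GIP08} and \cite{MW23}; we do not use them.

Sections \ref{notations} and \ref{RT} collect definitions and quoted results. In Section \ref{tensor} we prove two lemmas on tensor products of type $A$. Section \ref{adapted} contains the main argument, in which $p$ does not appear. In Section \ref{proofs} we restore $p$ and $e_1$ and deduce the theorems.

\section{Notations}\label{notations}
Fix $r\geq1$. Put $\K=\Q(p,q)$ and $\F=\Q(q)$, and let the bar involution invert $p$ and $q$. We use the following rings.
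\begin{itemize}
\item $\A=\Q[p^{\pm1},q^{\pm1}]$, $A=\Q[q^{\pm1}]$, and $S=\{a\in A\mid\overline a=a\}$.
\item $A_0\subset\F$: the functions regular at $q=0$.
\item $\bO\subset\K$: the localization of $\F[p]$ at the ideal $(p)$.
\item $\A_0\subset\bO$: the functions whose value at $p=0$ lies in $A_0$.
\end{itemize}
The ring $\A_0$ is a valuation ring with maximal ideal $q\A_0\supset p\bO$ and residue field $\Q$. Note that
\begin{equation}\label{rings}
A=S\oplus q\Q[q],\qquad S\cap qA_0=0,\qquad \{a\in\A\cap\bO\mid\overline a=a\}=S.
\end{equation}

Let $\Pj$ be the set of pairs $\lm=(\lm^-;\lm^+)$ of partitions $\lm^-=(\lm^-_0,\dots,\lm^-_r)$ and $\lm^+=(\lm^+_1,\dots,\lm^+_r)$. We read $\lm$ as one sequence of length $2r+1$, whose sum is the size $|\lm|$. The dominance order is defined by $\lm\preceq\mu$ if $|\lm|=|\mu|$ and each initial partial sum of $\lm$ is at most that of $\mu$. The lexicographic order refines it.

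For $1\leq i\leq r$, let $\alpha_i\in\Z^{r+1}$ have entry $1$ in position $i-1$, entry $-1$ in position $i$, and zeros elsewhere. Positions are numbered $0,\dots,r$. Divided powers are written $x^{(n)}=x^n/[n]!$.

\section{Representation theory of $\Uj$}\label{RT}
\subsection{Definition of $\Uj$}
The $\K$-algebra $\U$ has generators $E_a,F_a,K_a^{\pm1}$ for $a=\pm\hf,\dots,\pm(r-\hf)$, with simple roots $\epsilon_{a-\hf}-\epsilon_{a+\hf}$ and comultiplication
$$
\Delta(E_a)=1\otimes E_a+E_a\otimes K_a^{-1},\quad \Delta(F_a)=F_a\otimes1+K_a\otimes F_a,\quad \Delta(K_a)=K_a\otimes K_a.
$$
For $1\leq i\leq r$ and $a=i-\hf$, set
$$
(E_i^+,F_i^+,K_i^+)=(E_a,F_a,K_a),\qquad (E_i^-,F_i^-,K_i^-)=(F_{-a},E_{-a},K_{-a}^{-1}).
$$
Then $\Uj$ is generated by $e_i,f_i,k_i^{\pm1}$, where
\begin{equation}\label{generators}
e_i=E_i^++p^{-\delta_{i,1}}E_i^-(K_i^+)^{-1},\qquad f_i=F_i^-+p^{\delta_{i,1}}K_i^-F_i^+,\qquad k_i=K_i^-K_i^+.
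\end{equation}
The triples with sign $-$ for $i\geq1$ commute with those with sign $+$ for $i\geq2$. Together they generate the Levi subalgebra $\U(\mathfrak l)$ of type $A_r\times A_{r-1}$. The exchange of $E$ and $F$ in the first factor does not affect the notion of a crystal basis.

A vector of weight $\sum_jn_j\epsilon_j$ has \emph{first weight} $(n_0,n_{-1},\dots,n_{-r})$, \emph{second weight} $(n_1,\dots,n_r)$, and \emph{degree}
$$
\zeta=(n_0,\ n_{-1}+n_1,\ \dots,\ n_{-r}+n_r).
$$
The operators $e_i$ and $f_i$ have degrees $\alpha_i$ and $-\alpha_i$. In degree $\zeta$, the element $k_1$ acts by $q^{2\zeta_0-\zeta_1}$, and $k_i$ acts by $q^{\zeta_{i-1}-\zeta_i}$ for $i\geq2$. These eigenvalues determine $\zeta$ up to multiples of $(1,2,\dots,2)$. So they determine $\sum_i\zeta_i$ modulo $2r+1$, and they determine $\zeta$ once this sum is given.

The bar involution $\psij$ of $\Uj$ fixes $e_i,f_i$ and inverts $k_i,p,q$. The $\K$-linear anti-involution $\sigmaj$ exchanges $e_i$ and $f_i$ and fixes $k_i$. The anti-involution $\tau$ of $\U$ is given by $\tau(E_a)=qF_aK_a^{-1}$ and $\tau(K_a)=K_a$. By \eqref{generators} it restricts to an anti-involution $\tauj$ of $\Uj$, with $\tauj(e_i)=p^{-\delta_{i,1}}q^{-1}k_i^{-1}f_i$.

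\subsection{$\jmath$-crystal bases}
Let $\V$ be the vector representation of $\U$. The pure tensors in its standard basis form the \emph{tensor basis} of $\V^{\otimes d}$. Their $\A_0$-span and their classes modulo $q$ form the standard crystal basis. We need only the following facts about $\jmath$-crystal bases.

\begin{theo}[{\cite[Theorem 4.4.3 and Sections 7.6--7.7]{W17}}]\label{local}
\
\begin{enumerate}
\item $\Oj$ is semisimple, and its irreducible objects are the $L(\lm)$, $\lm\in\Pj$. Two labels give isomorphic modules exactly when they differ by a constant sequence.
\item Every $\jmath$-crystal basis of a module in $\Oj$ is isomorphic to a direct sum of the bases $(\cL(\lm),\cB(\lm))$.
\item The standard crystal basis of $\V^{\otimes d}$ is a $\jmath$-crystal basis. Its connected components are its components as a $\U(\mathfrak l)$-crystal, and a component of highest weight $(\lm^-;\lm^+)$ is a copy of $\cB(\lm)$. Every $\lm$ of size $d$ occurs.
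\end{enumerate}
\end{theo}

We grade $L(\lm)$ by degrees of sum $|\lm|$. The vector $v_\lm$ has degree $\lm^-+(0,\lm^+)$.

Let $M\in\Oj$ be finite-dimensional with a $\jmath$-crystal basis $(\cL,\cB)$. By (2), there are embeddings $\iota_t:L(\lm_t)\to M$ such that
\begin{equation}\label{decomposition}
M=\bigoplus_t\iota_tL(\lm_t),\qquad \cL=\bigoplus_t\iota_t\cL(\lm_t),\qquad \cB=\bigsqcup_t\{b_t\mid b\in\cB(\lm_t)\},
\end{equation}
where $b_t=\iota_t(b)$. As in \cite{W21}, the labels form a finite set $\Pj(M)=\{\lm_t\}$, chosen so that their sizes differ by less than $2r+1$. Put $I(b_t)=\lm_t$. For $\Sigma\subset\Pj(M)$, let $M[\Sigma]$ be the sum of the isotypic components with labels in $\Sigma$. Define
$$
W_{\succeq\lm}(M)=M[\{\mu\mid\mu\succeq\lm\}],\quad W_{\succ\lm}(M)=M[\{\mu\mid\mu\succ\lm\}],\quad W_\lm(M)=W_{\succeq\lm}(M)/W_{\succ\lm}(M).
$$

\subsection{Global $\jmath$-crystal bases}
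A $\psij$-involution on $M$ is an additive involution $\psij_M$ with $\psij_M(xm)=\psij(x)\psij_M(m)$ for $x\in\Uj$ and $m\in M$.

\begin{defi}
A \emph{global $\jmath$-crystal basis} of $M$ is a family of weight vectors $\Gj(b)\in\cL$, $b\in\cB$, fixed by a $\psij$-involution $\psij_M$, such that $\Gj(b)+q\cL=b$ and the $\A$-span $M_\A$ of the family is stable under all $e_i^{(n)},f_i^{(n)},k_i^{\pm1}$.
\end{defi}

Such a family is a basis of each of $\cL$, $M_\A$ and $\psij_M(\cL)$, and the intersection of these three lattices is its $\Q$-span. Thus they form a balanced triple. This is the notion of \cite{W21}, with the customary requirements of homogeneity and bar-invariance, which are used throughout the proofs there, written out.

\begin{theo}[{\cite[Section 6]{BW18a}, \cite[Sections 3--4]{BWW18}}]\label{canonical}
The standard crystal basis of $\V^{\otimes d}$ lifts to a global $\jmath$-crystal basis, the $\jmath$-canonical basis.
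\end{theo}

We comment on the parameters, since \cite{BWW18} specializes $p$ and $q$ to arbitrary powers of one variable. The involution there is the bar involution of a sum of permutation modules for the Hecke algebra of type $B$. It is defined over $\A$, preserves degrees, and is unitriangular on the tensor basis. Its compatibility with $\psij$ is an identity of Laurent polynomials, so it holds for independent $p,q$. The usual construction \cite[24.2.1]{L93} then applies, because every element of $\A$ is uniquely the sum of a bar-invariant element and an element of $\A\cap q\A_0$. The $\A$-span of the tensor basis is stable under divided powers by the $q$-binomial formula \cite[1.3.5]{L93} applied to \eqref{generators}.

\section{Tensor products of type $A$}\label{tensor}
In this section and the next, the ground field is $\F$.

\subsection{The modules $T(\lm)$}
Let $\bP$ be the free $\F$-algebra on $f_1,\dots,f_r,e_2,\dots,e_r$. All $\bP$-modules are graded by $\Z^{r+1}$, with $e_i,f_i$ of degrees $\alpha_i,-\alpha_i$. Let $\bP_S$ be the $S$-span of the products of divided powers of the generators.

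Let $V(\lm^-)$ and $V(\lm^+)$ be the irreducible modules for the two factors of $\U(\mathfrak l)$, with crystals $B(\lm^\pm)$ and canonical bases $\{u_c\mid c\in B(\lm^\pm)\}$. Put
$$
T(\lm)=V(\lm^-)\otimes V(\lm^+),\qquad B(\lm)=B(\lm^-)\times B(\lm^+).
$$
Let $T(\lm)_A$ and $T(\lm)_0$ be the spans of the $u_{c^-}\otimes u_{c^+}$ over $A$ and $A_0$. We make $T(\lm)$ a $\bP$-module by setting $p=0$ in the formulas \eqref{generators} for the generators of $\bP$. Then
\begin{equation}\label{divided}
f_1^{(n)}=(F_1^-)^{(n)},\qquad f_i^{(n)}=\sum_{j=0}^nq^{-j(n-j)}(F_i^-)^{(j)}(K_i^-)^{n-j}(F_i^+)^{(n-j)}\quad(i\geq2).
\end{equation}
There is a similar formula for $e_i^{(n)}$, so $T(\lm)_A$ is stable under $\bP_S$. For a vector $x$, we write $x_\nu$ for its component of first weight $\nu$.

Let $w_\lm$ be the tensor product of the highest canonical basis vector of $V(\lm^-)$ and the lowest canonical basis vector of $V(\lm^+)$. We denote its class by $b^*\in B(\lm)$. Its degree is
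$$
\zeta(\lm)=\lm^-+(0,\lm^+_r,\dots,\lm^+_1).
$$

\begin{lem}\label{cyclic}
There are homogeneous elements $x_b\in\bP_S$, $b\in B(\lm)$, such that the vectors $g_b:=x_bw_\lm$ form an $A$-basis of $T(\lm)_A$, lie in $T(\lm)_0$, and satisfy $g_b+qT(\lm)_0=b$.
\end{lem}

\begin{proof}
Each $u_c$ is an $A$-combination of monomials in the $F_i^{(n)}$ applied to the highest vector. It is also an $A$-combination of monomials in the $E_i^{(n)}$ applied to the lowest vector \cite[21.1.2]{L93}. Averaging with the bar conjugate, we may take the coefficients in $S$.

Let $b=(c^-,c^+)$, and let $u$ be the highest vector of $V(\lm^-)$. On $u\otimes V(\lm^+)$, the operator $e_i$ acts as $E_i^+$. Hence $u\otimes u_{c^+}\in\bP_Sw_\lm$. Now take an expression for $u_{c^-}$ as above, replace each $F_i^-$ by $f_i$, and apply it to $u\otimes u_{c^+}$. By \eqref{divided}, we obtain a homogeneous $y_b\in\bP_S$ such that $y_bw_\lm-u_{c^-}\otimes u_{c^+}$ lies in $T(\lm)_A$ and involves only first weights lexicographically larger than that of $b$.

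By descending induction on the first weight, we may write this difference as $\sum a_{b'}g_{b'}$ with $a_{b'}\in A$, where $b'$ has the same degree as $b$ and larger first weight. Choose $s_{b'}\in S$ with $a_{b'}-s_{b'}\in q\Q[q]$, and put $x_b=y_b-\sum s_{b'}x_{b'}$. Then
$$
g_b=u_{c^-}\otimes u_{c^+}+\sum(a_{b'}-s_{b'})g_{b'}.
$$
This is unitriangular with respect to the product basis and lifts $b$, so the induction continues.
\end{proof}

We fix such elements $x_b$ for each $\lm$.

\subsection{Detecting the dominance order}
For a graded group $X$ on which the $f_i^{(n)}$ act, set
$$
Z_\lm(X)=\{x\in X\text{ of degree }\zeta(\lm)\mid f_i^{(n)}x=0\text{ for all }1\leq i\leq r\text{ and }n>\lm^-_{i-1}-\lm^-_i\}.
$$
By \eqref{divided}, we have $w_\lm\in Z_\lm(T(\lm))$. We shall apply the next lemma with $R=\F$ and with $R=\F/A$.

\begin{lem}\label{vanishing}
Let $R$ be an $A$-module, and let $|\mu|=|\lm|$. Then $Z_\lm(R\otimes_AT(\mu)_A)$ is zero unless $\mu\succeq\lm$. For $\mu=\lm$, it equals $R\otimes w_\lm$.
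\end{lem}

\begin{proof}
We first recall a fact about the operators $E=E_i^-$ and $F=F_i^-$ on $R\otimes_AT(\mu)_A$: if $y\neq0$ has $\mathfrak{sl}_2$-weight $h\geq0$, then $F^{(n)}y\neq0$ for some $n\geq h$. Indeed, take $s$ maximal with $y'=E^{(s)}y\neq0$. The commutation formulas \cite[23.1.3]{L93} give $E^{(h+2s)}F^{(h+2s)}y'=y'$. They also express the nonzero vector $F^{(h+2s)}y'$ as an $A$-combination of the vectors $E^{(s-j)}F^{(h+2s-j)}y$, $0\leq j\leq s$. This proves the fact.

Let $0\neq x\in Z_\lm(R\otimes_AT(\mu)_A)$, and let $\nu$ be lexicographically smallest with $x_\nu\neq0$. By \eqref{divided}, the component of $f_i^{(n)}x$ of first weight $\nu-n\alpha_i$ is $(F_i^-)^{(n)}x_\nu$. This vanishes for all $n>\lm^-_{i-1}-\lm^-_i$, so the fact above gives
$$
\nu_{i-1}-\nu_i\leq\lm^-_{i-1}-\lm^-_i\qquad(1\leq i\leq r).
$$
The degree of $x$ forces $\nu_0=\lm^-_0$. Hence $\nu_i\geq\lm^-_i$ for all $i$. Again by the degree, the second weight $\nu'$ of $x_\nu$ satisfies $\nu'_i\leq\lm^+_{r+1-i}$. Since $\nu$ and $\nu'$ are weights of $V(\mu^-)$ and $V(\mu^+)$, we obtain, for all $k$,
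$$
\sum_{i\leq k}\mu^-_i\geq\sum_{i\leq k}\nu_i\geq\sum_{i\leq k}\lm^-_i,\qquad
\sum_{i>r-k}\mu^+_i\leq\sum_{i\leq k}\nu'_i\leq\sum_{i>r-k}\lm^+_i.
$$
As $|\mu|=|\lm|$, these inequalities say that $\mu\succeq\lm$.

If $\mu=\lm$, then $\nu$ has the same sum as $\lm^-$, so $\nu=\lm^-$. This is the largest first weight. Thus $x=x_\nu$, its second weight is the lowest one, and $x\in R\otimes w_\lm$.
\end{proof}

\section{Adapted bases}\label{adapted}
\subsection{Rigidity of a maximal summand}
Let $N=\bigoplus_tT(\lm_t)$ be a finite direct sum in which all $\lm_t$ have the same size, and put $N_0=\bigoplus_tT(\lm_t)_0$. We write $w_t$ and $b_t$ for the copies of $w_{\lm_t}$ and $b\in B(\lm_t)$ in the $t$-th summand.

\begin{defi}
An \emph{adapted basis} of $N$ is a family of homogeneous vectors $G(b_t)\in N_0$ with $G(b_t)+qN_0=b_t$, whose $S$-span $N_S$ is stable under $\bP_S$.
\end{defi}

An adapted basis is an $A_0$-basis of $N_0$. Hence \eqref{rings} gives
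\begin{equation}\label{zero}
N_S\cap qN_0=0.
\end{equation}

\begin{prop}\label{rigidity}
Let $G$ be an adapted basis of $N$, and let $\lm$ be maximal among the $\lm_t$ for $\preceq$. For each $t$ with $\lm_t=\lm$, the following hold.
\begin{enumerate}
\item $G(b^*_t)$ is a linear combination of the $w_s$ with $\lm_s=\lm$.
\item $G(b_t)=x_bG(b^*_t)$ for all $b\in B(\lm)$.
\end{enumerate}
\end{prop}

Part (2) follows from (1). Indeed, if $G(b^*_t)=\sum c_sw_s$, then $c_s\in\delta_{s,t}+qA_0$. By Lemma \ref{cyclic}, the vector $x_bG(b^*_t)-G(b_t)$ lies in $N_S\cap qN_0$, so it is zero. We now prove (1).

\subsection{The lexicographically largest case}\label{lex}
Assume that $\lm$ is lexicographically largest among the $\lm_s$. Write $\lm^-=(a_0,\dots,a_r)$ and $x=G(b^*_t)$. Every first weight of $N$ is lexicographically at most $\lm^-$. Moreover, $x_\nu\in qN_0$ for $\nu\neq\lm^-$, because $x\equiv w_t$ modulo $qN_0$.

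We claim that $x=x_{\lm^-}$. Suppose not, and let $k$ be the least index such that $\nu_k\neq a_k$ for some $\nu$ with $x_\nu\neq0$. The degree of $x$ shows that $k\geq1$. Every first weight occurring in $x$ begins with $a_0,\dots,a_{k-1}$. Let $m<a_k$ be the least value of $\nu_k$ among these weights, and consider
$$
\Phi=f_1^{(a_0-m)}f_2^{(a_1-m)}\cdots f_k^{(a_{k-1}-m)}\in\bP_S.
$$

Expand $\Phi x_\nu$ by \eqref{divided}, for $x_\nu\neq0$. Up to a power of $q$, each term is obtained by applying operators on the second factor to
\begin{equation}\label{term}
(F_1^-)^{(a_0-c_1)}(F_2^-)^{(a_1-c_2)}\cdots(F_k^-)^{(a_{k-1}-c_k)}x_\nu,
\end{equation}
where $c_1=m$ and $m\leq c_i\leq a_{i-1}$. Put $c_{k+1}=\nu_k\geq m$. The vector on which the power of $F_i^-$ acts in \eqref{term} has first weight beginning with $(a_0,\dots,a_{i-1},c_{i+1})$. It is killed by $E_i^-$, since its image would have first weight larger than $\lm^-$. So, if it is nonzero, it is an $\mathfrak{sl}_2$-highest vector of weight $a_{i-1}-c_{i+1}$. The divided power $(F_i^-)^{(a_{i-1}-c_i)}$ then acts on it as a power of the Kashiwara operator, and the result is nonzero exactly when $c_i\geq c_{i+1}$. Thus \eqref{term} is nonzero exactly when
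$$
m=c_1\geq c_2\geq\dots\geq c_{k+1}\geq m,
$$
that is, when $\nu_k$ and all the $c_i$ equal $m$. Consequently
$$
\Phi x=\sum_{\nu:\ x_\nu\neq0,\ \nu_k=m}(F_1^-)^{(a_0-m)}\cdots(F_k^-)^{(a_{k-1}-m)}x_\nu.
$$
The summands are nonzero and have distinct first weights. They lie in $qN_0$, because Kashiwara operators preserve $qN_0$. Hence $0\neq\Phi x\in N_S\cap qN_0$, contrary to \eqref{zero}. This proves the claim.

It follows that $x$ has first weight $\lm^-$ and second weight $(\lm^+_r,\dots,\lm^+_1)$. If $x$ has a nonzero component in $T(\lm_s)$, then $\lm^\pm$ is a weight of $V(\lm_s^\pm)$ for both signs. By the choice of $\lm$, this forces $\lm_s=\lm$, and the component is then a multiple of $w_s$. So (1) holds in this case.

\subsection{The general case}
We use induction on the number of summands. Let $\mu$ be the lexicographically largest label. We may assume $\mu\neq\lm$, so that $\mu\not\succeq\lm$. Let $N'$ be the sum of the summands with label $\mu$.

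Both parts of the proposition hold for $\mu$. Thus, for each $s$ with $\lm_s=\mu$, there is a $\bP$-homomorphism $T(\mu)\to N'$ sending $g_b$ to $G(b_s)$ for all $b$. By counting dimensions, these $G(b_s)$ form a basis of $N'$. By Lemma \ref{cyclic}, their $A$-span $N'_A$ is a direct sum of copies of $T(\mu)_A$, compatibly with the grading and the divided powers. Lemma \ref{vanishing} now gives
\begin{equation}\label{two}
Z_\lm(N')=0,\qquad Z_\lm(N'/N'_A)=0.
\end{equation}

The remaining basis vectors induce an adapted basis of $N/N'=\bigoplus_{\lm_s\neq\mu}T(\lm_s)$. By induction,
$$
G(b^*_t)=\sum_{\lm_s=\lm}c_sw_s+y\qquad\text{with }c_s\in\F,\ y\in N'.
$$
Here $y\in qN_0$, because $G(b^*_t)\equiv w_t$ modulo $qN_0$. For $n>\lm^-_{i-1}-\lm^-_i$, we have
$$
f_i^{(n)}y=f_i^{(n)}G(b^*_t)\in N'\cap N_S.
$$
So the class of $y$ lies in $Z_\lm(N'/N'_A)$, and $y\in N'_A$ by \eqref{two}. Let $\overline y$ be obtained by conjugating the coordinates of $y$ in the basis $G$. Since the matrices of the $f_i^{(n)}$ have entries in $S$, the same identity gives $\overline y-y\in Z_\lm(N')=0$. Therefore $y\in N_S\cap qN_0=0$. This completes the proof of Proposition \ref{rigidity}. \qed

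\section{Proofs of Theorems \ref{A} and \ref{B}}\label{proofs}
\subsection{Specialization at $p=0$}
For a $\K$-space $X$ with an $\A_0$-lattice $\cL$, put $X^\circ=\bO\cL/p\bO\cL$. The image of $\cL$ is an $A_0$-lattice in $X^\circ$, and its reduction modulo $q$ is $\cL/q\cL$.

\begin{lem}\label{limit}
The lattice $\bO\cL(\lm)$ is stable under $\bP$. There is a $\bP$-isomorphism $L(\lm)^\circ\simeq T(\lm)$ which takes the image of $\cL(\lm)$ onto $T(\lm)_0$ and $\cB(\lm)$ onto $B(\lm)$.
\end{lem}

\begin{proof}
Let $d=|\lm|$. By \eqref{generators}, $\bP$ preserves the $\bO$-span of the tensor basis of $\V^{\otimes d}$, and it acts on $(\V^{\otimes d})^\circ$ through $\U(\mathfrak l)$ as in Section \ref{tensor}. By the uniqueness of crystal bases \cite[Theorem 3]{K91}, $(\V^{\otimes d})^\circ$ with its crystal basis is a direct sum of modules $T(\mu)$ with theirs.

Choose a component of highest weight $\lm$. By Theorem \ref{local}, it is the crystal of a summand $L(\lm)$ in a decomposition \eqref{decomposition} of $\V^{\otimes d}$. In particular, $\bO\cL(\lm)$ is stable. Compose the inclusion $L(\lm)^\circ\to(\V^{\otimes d})^\circ$ with the projection onto the summand $T(\lm)$ belonging to the same component. This $\bP$-homomorphism preserves lattices and is a bijection on crystals. It is an isomorphism of lattices by Nakayama's lemma.
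\end{proof}

From now on we identify $\cB(\lm)$ with $B(\lm)$. The degree of $v_\lm$ occurs only once in $T(\lm)$, and hence only once in $L(\lm)$. The rank of a matrix over $\bO$ cannot increase at $p=0$, so Lemmas \ref{limit} and \ref{vanishing} give, for $|\mu|=|\lm|$,
\begin{equation}\label{generic}
Z_\lm(L(\mu))=0\quad\text{unless }\mu\succeq\lm,\qquad \dim_\K Z_\lm(L(\lm))\leq1.
\end{equation}

\subsection{Maximal constituents}
Let $M$ have a global $\jmath$-crystal basis, and fix a decomposition \eqref{decomposition}. Constituents whose labels have different sizes have no weight in common, and their labels are incomparable. Since the basis consists of weight vectors, we may treat each size separately. So we assume that all $\lm_t$ have the same size.

\begin{prop}\label{maximal}
Let $\lm$ be maximal in $\Pj(M)$.
\begin{enumerate}
\item There is a unique $z_\lm\in Z_\lm(L(\lm))$ with $x_{b_\lm}z_\lm=v_\lm$. The vectors $G_\lm(b):=x_bz_\lm$, which therefore do not depend on $M$, form a global $\jmath$-crystal basis of $L(\lm)$.
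\item For each $t$ with $\lm_t=\lm$, there is a $\Uj$-homomorphism $\theta_t:L(\lm)\to M$ with $\theta_t(G_\lm(b))=\Gj(b_t)$ for all $b\in\cB(\lm)$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the matrix, in the global basis, of a divided power of a generator of $\bP$. Its entries lie in $\A$ and are bar-invariant. They also lie in $\bO$ by Lemma \ref{limit}. By \eqref{rings}, they lie in $S$. Hence the $\F$-span $N$ of the global basis is a $\bP$-submodule of $M$. Reduction at $p=0$ gives a $\bP$-isomorphism
$$
N\simeq M^\circ\simeq\bigoplus_tT(\lm_t),
$$
under which the global basis becomes an adapted basis. By Proposition \ref{rigidity}, for $\lm_t=\lm$ we have
$$
\Gj(b^*_t)\in Z_\lm(M),\qquad \Gj(b_t)=x_b\Gj(b^*_t).
$$

By \eqref{generic} and the maximality of $\lm$, we have $Z_\lm(M)=\bigoplus_{\lm_s=\lm}\iota_sZ_\lm(L(\lm))$. Thus $Z_\lm(L(\lm))$ is a line $\K z$, and $\Gj(b^*_t)=\theta_t(z)$ for some $\theta_t=\sum_sc_s\iota_s$ with $c_s\in\K$. The map $\theta_t$ is $\Uj$-linear, so
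$$
\theta_t(x_bz)=\Gj(b_t)\qquad(b\in\cB(\lm)).
$$
In particular, the $x_bz$ form a basis of $L(\lm)$, and $x_{b_\lm}z$ is a nonzero multiple of $v_\lm$ by its degree. Rescaling $z$, and $\theta_t$ accordingly, gives $z_\lm$ and proves (2).

Now $\theta_t(v_\lm)\equiv\iota_t(v_\lm)$ modulo $q\cL$, so $c_t\in1+q\A_0$. The $t$-th component of $\Gj(b_t)$ is $c_t\iota_t(G_\lm(b))$. Hence $G_\lm(b)$ lies in $\cL(\lm)$ and lifts $b$. Finally, the image of $\theta_t$ is a submodule spanned by part of the global basis. Pulling back $\psij_M$ and $M_\A$ along $\theta_t$, we see that $G_\lm$ is fixed by a $\psij$-involution and that its $\A$-span is stable under $e_i^{(n)},f_i^{(n)},k_i^{\pm1}$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $\Sigma\subset\Pj(M)$ be closed under passing to larger elements. We show, by induction on $|\Sigma|$, that $M[\Sigma]$ is spanned by the $\Gj(b)$ with $I(b)\in\Sigma$.

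A maximal element $\mu$ of $\Sigma$ is maximal in $\Pj(M)$. By Proposition \ref{maximal} (2) and a dimension count, the $\Gj(b)$ with $I(b)=\mu$ span $M[\{\mu\}]$. The images of the other basis vectors therefore form a global $\jmath$-crystal basis of $M/M[\{\mu\}]=\bigoplus_{\lm_t\neq\mu}L(\lm_t)$. The induction hypothesis for this quotient and $\Sigma\setminus\{\mu\}$ proves the assertion.

Thus $W_{\succeq\lm}(M)$ and $W_{\succ\lm}(M)$ are spanned by the stated parts of a common basis of $\cL$, $M_\A$ and $\psij_M(\cL)$. By \eqref{decomposition}, they and their quotient inherit $\jmath$-crystal bases. This gives (1) and (2). The label $\lm$ is maximal for $M/W_{\succ\lm}(M)$, and its isotypic component there is $W_\lm(M)$. The map $\bigoplus_t\theta_t$ of Proposition \ref{maximal} for this quotient gives (3). \qed

\subsection{Proof of Theorem \ref{A} and Corollary \ref{C}}
Put $M=\V^{\otimes|\lm|}$. By Theorem \ref{canonical} and the argument just given, Proposition \ref{maximal} applies to $\lm$ and $M/W_{\succ\lm}(M)$. This constructs $G_\lm$ and $\psij_\lm$ and proves (3). Applying the same proposition to $L(\lm)$, with any global $\jmath$-crystal basis, proves Corollary \ref{C}, since every endomorphism of $L(\lm)$ is determined by its action on the line $\K v_\lm$.

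A form on $L(\lm)$ which is contravariant for $\sigmaj$ or $\tauj$ makes distinct weight spaces orthogonal. It is therefore determined by its value on $(v_\lm,v_\lm)$.

The form on $M$ for which the tensor basis is orthonormal is contravariant for $\tau$, because this is true on $\V$ and $(\tau\otimes\tau)\Delta=\Delta\tau$. Restrict it to a summand $L(\lm)$ in \eqref{decomposition}. Its value on $(v_\lm,v_\lm)$ lies in $1+q\A_0$, and division by this value gives $(\cdot,\cdot)_2$. Since $\cB(\lm)$ consists of classes of tensor basis vectors, (2) follows.

Any nonzero $m\in L(\lm)$ can be written as $cm'$ with $c\in\K$ and $m'\in\cL(\lm)\setminus q\cL(\lm)$. By (2), the residue of $(m',m')_2$ is a nonzero sum of squares in $\Q$. So $(m,m)_2\in\A_0$ if and only if $c^2\in\A_0$, that is, if and only if $c\in\A_0$. This proves (1).

For (4), let $D$ act on the vectors of degree $\zeta$ by the scalar
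$$
p^{\zeta_0}\,q^{\zeta_0(\zeta_0-1)+\sum_{i\geq1}\binom{\zeta_i}{2}}.
$$
Passing from $\zeta$ to $\zeta-\alpha_i$ multiplies this scalar by $p^{-1}q^{2-2\zeta_0+\zeta_1}$ if $i=1$, and by $q^{1-\zeta_{i-1}+\zeta_i}$ otherwise. Hence $Df_i=p^{-\delta_{i,1}}q^{-1}k_i^{-1}f_iD=\tauj(e_i)D$. The form $(m,Dn)_2$ is thus symmetric, nondegenerate and contravariant for $\sigmaj$, and a scalar multiple of it is $(\cdot,\cdot)_1$. Since $\sigmaj$ commutes with $\psij$, uniqueness gives $(\psij_\lm m,\psij_\lm n)_1=\overline{(m,n)_1}$. Therefore $\psij_\lm$ fixes the basis dual to $G_\lm$. \qed

\begin{rem}\label{cells}
Let $M'\subset M''$ be submodules of $M=\V^{\otimes d}$ spanned by $\jmath$-canonical basis elements, with $M''/M'\simeq L(\lm)$. Then $M''/M'=W_\lm(M'')/W_\lm(M')$. By Theorem \ref{B}, both terms are submodules of $W_\lm(M)\simeq L(\lm)^{\oplus m_\lm}$ spanned by basis elements, so both are sums of some of the $m_\lm$ summands. Hence the basis induced on $M''/M'$ is a copy of $G_\lm$. The left cell modules used in \cite{W21} are subquotients of this kind, by \cite{BWW18} and \cite{BI03}. Thus $G_\lm$ is the basis $\Gj_{\mathrm{low}}(\lm)$ of that paper.
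\end{rem}

\end{document}
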